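\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}

\title{A short proof of the Thomae formula for $\Z_N$ curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Thomae formula of Bershadsky, Radul and
Nakayashiki for $\Z_N$ curves, including the period determinant and the
equality of the $2N$-th powers of the constants. The absolute value of
the quotient of the two sides is symmetric in the branch points and
invariant under scaling, and Harnack's inequality bounds its growth.
These properties force the quotient to be constant. No kernel function,
variational formula or heat equation is used.
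\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Thomae \cite{T} expressed the non-zero even theta constants of a
hyperelliptic curve by its branch points and a determinant of periods.
Bershadsky and Radul \cite{BR1,BR2} were led by conformal field theory to
the corresponding formula for the $\Z_N$ curve
$s^N=\prod_{i=1}^{Nm}(z-\la_i)$. It reads
\[
\theta[e_\La](0)^{2N}=C_\La\,(\det A)^N P_\La(\la).
\]
Here $\La$ is an ordered partition of the branch points into $N$ sets of
$m$ elements, $e_\La$ is the associated $1/2N$ period, $A$ is a matrix of
$A$-periods, and $P_\La$ is an explicit product of differences
$\la_i-\la_j$. Nakayashiki \cite{N} proved that $C_\La$ is independent of
the branch points and that $C_\La^{2N}$ is independent of $\La$. We prove
both statements here (Theorem \ref{main} in section 5).

Two methods have been used for this problem. The proof in \cite{N} is
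variational. It finds algebraic expressions for the Szeg\H{o} kernel and
the canonical symmetric differential, compares them by an identity of Fay,
and obtains a differential equation for $\theta[e_\La](0)$ from the heat
equation and the variation of the period matrix. A second identity of Fay
is used to compare the constants. The extensions to other cyclic and
abelian covers in \cite{EG,K,KZ} are also variational. The second method,
due to Eisenmann and Farkas \cite{EiF} and Ebin and Farkas \cite{EbF} and
developed in \cite{FZ,Z}, needs only Riemann's vanishing theorem. It
gives the ratios of the theta constants on a fixed curve, but it does not
identify their common factor with a power of $\det A$.

Our observation is that the full formula follows quickly from the ratios.
Put $H_\La=\theta[e_\La](0)^{2N}/((\det A)^NP_\La)$. The ratios show that
$|H_\La|$ is symmetric in the branch points. A rough upper bound for
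$|H_\La|$ then implies that $H_\La$ is a constant times a real power of
$\prod_{i<j}(\la_i-\la_j)$, and the power is zero by homogeneity. Since
any polynomial bound is enough, we never have to describe a degenerate
curve or compute an order of vanishing on the boundary. The facts quoted
about theta functions and periods are Riemann's vanishing theorem and
his bilinear relations.

The separate ingredients have precedents. Section 3 is the argument of
\cite{EiF,EbF}, applied to the exchange of branch points used in
\cite[\S8]{N}, with attention to the root of unity. The invariant norm in
section 1 is that of Faltings \cite{Fal}. The estimate of the period
matrix in section 4 is an elementary case of the distance decreasing
property of period maps (cf.\ \cite{S}). It is an old idea to recognize a
modular quantity from its lack of zeros and its degree; see \cite{LRZ} for
Klein's formula and \cite{dJ} for related arguments on hyperelliptic
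curves. Nakano \cite{Nk} recently proved the constancy of a similar
quotient for a family of fourfold covers, using the extension theorems of
Deligne--Mostow and Hartogs.

Section 1 recalls the theta function and its norm, and section 2
introduces the curves and the periods $e_\La$. The dependence of $H_\La$
on $\La$ is determined in section 3. Symmetry, homogeneity and growth are
established in section 4, and the formula is deduced in section 5.
Section 6 lists the exponents for small $N$, and section 7 comments on the
scope of the proof.

\section{Theta function and its norm}

Let $C$ be a compact Riemann surface of genus $g\geq1$. A marking of $C$
is a canonical basis $\{A_j,B_j\}$ of $H_1(C,\Z)$. Let $v=(v_1,\dots,v_g)$
be the holomorphic 1-forms whose $A$-periods form the unit matrix, $\tau$
the matrix of their $B$-periods, and $Y=\operatorname{Im}\tau>0$. We
identify divisor classes of degree $0$ with points of $\C^g/\Gamma$, where
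$\Gamma=\Z^g+\Z^g\tau$. For $e=\delta\tau+\ep$, with real row vectors
$\delta,\ep$, put
\[
\theta[e](u)=\sum_{p\in\Z^g+\delta}
\exp\big(\pi i\,p\tau p^t+2\pi i\,p(u+\ep)^t\big),
\qquad \theta=\theta[0].
\]
In \cite{F,N} the quantities $v,\tau,e,u$ are $2\pi i$ times ours; the
numbers $\theta[e](0)$ are the same. For $d=\kappa\tau+\rho$ with
$\kappa,\rho\in\R^g$, the series gives
\begin{align}
\theta[e](u+d)&=\exp\big(-\pi i\,\kappa\tau\kappa^t
 -2\pi i\,\kappa(u+\ep+\rho)^t\big)\,\theta[e+d](u),\label{shift}\\
\theta[e+d](u)&=\exp(2\pi i\,\delta\rho^t)\,\theta[e](u)
 \qquad\text{if }d\in\Gamma,\label{lattice}
\end{align}
and $\theta[-e](-u)=\theta[e](u)$. Thus $|\theta[e](0)|$ depends only on
$e$ modulo $\Gamma$, and so does $\theta[e](0)^{2N}$ if $2Ne\in\Gamma$.
Also, $(\theta[e_1](u)/\theta[e_2](u))^N$ is $\Gamma$-periodic in $u$ if
$N(e_1-e_2)\in\Gamma$.

We use the following classical results (see \cite[Chapters III, VI]{FK}).

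\medskip\noindent
{\bf Riemann's vanishing theorem.}
{\it The marking determines a divisor class $\Delta$, with
$2\Delta\equiv K_C$, such that the zero divisor of $\theta$ is
$W_{g-1}-\Delta$, where $W_{g-1}$ is the variety of effective classes of
degree $g-1$. If $\theta(e)\neq0$ and $P\in C$, the zero divisor of
$x\mapsto\theta[-e](\int_P^xv)$ is the unique effective divisor in the
class $e+\Delta+P$.}

\medskip\noindent
{\bf Riemann's bilinear relations.}
{\it We have $\frac i2\int_Cv_j\wedge\bar v_k=Y_{jk}$.}

\medskip
Fix any basis $w_1,\dots,w_g$ of holomorphic 1-forms, and put
$A=(\int_{A_j}w_k)$ and $G=(\frac i2\int_Cw_j\wedge\bar w_k)$. The
bilinear relations give
\begin{equation}\label{gram}
\det G=|\det A|^2\det Y.
\end{equation}
The next lemma is the absolute value of the transformation law of theta
functions. We include the standard proof.

\begin{lem}\label{norm}
For a divisor class $L$ of degree $g-1$, the number
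$|\theta[L-\Delta](0)|^2/|\det A|$ is independent of the marking.
\end{lem}

\begin{proof}
Write $L-\Delta=e=\delta\tau+\ep$. By (\ref{gram}) it is enough to treat
\[
h(L)=(\det Y)^{1/2}|\theta[e](0)|^2
=(\det Y)^{1/2}\exp(-2\pi\delta Y\delta^t)\,|\theta(e)|^2 .
\]
Let $h'$ be the same function for another marking. The two theta functions
have the same divisor $W_{g-1}$ on the torus of classes $L$. Hence
$\log(h/h')$ is locally a pluriharmonic function plus a quadratic
polynomial in flat coordinates. It is therefore a smooth function with
constant Laplacian on a compact torus, and so it is constant. By
Parseval's identity in $\ep$, the mean value of $h$ is
\[
\int_{[0,1]^{2g}}h\,d\ep\,d\delta
=(\det Y)^{1/2}\int_{\R^g}\exp(-2\pi pYp^t)\,dp=2^{-g/2}.
\]
The same holds for $h'$, so $h=h'$.
\end{proof}

\section{$\Z_N$ curve and ordered partitions}

Let $N\geq2$, $m\geq1$, $n=Nm$, and let $X\subset\C^n$ be the connected
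open set of points with distinct coordinates. For $\la\in X$ let $C=C_\la$
be the compact Riemann surface of
\[
s^N=f(z)=\prod_{i=1}^n(z-\la_i).
\]
Its genus is $g=(N-1)(n-2)/2$. We leave out the trivial case $n=2$, so
that $g\geq1$. From now on $A$ and $G$ refer to the basis
\begin{equation}\label{basis}
w^{(\alpha)}_\beta=\frac{z^{\beta-1}dz}{s^\alpha},\qquad
1\leq\alpha\leq N-1,\quad 1\leq\beta\leq\alpha m-1,
\end{equation}
taken in a fixed order. Let $Q_i$ be the point over $\la_i$, and $D$ the
sum of the $N$ points over $\infty$. The divisors of $z-\la_i$, $s$ and
$dz$ give
\begin{equation}\label{rel}
NQ_i\equiv D,\qquad \sum_iQ_i\equiv mD,\qquad
K_C\equiv(N-1)\sum_iQ_i-2D .
\end{equation}

An ordered partition $\La=(\La_0,\dots,\La_{N-1})$ will always mean a
partition of $\{1,\dots,n\}$ into $N$ blocks of $m$ elements. Write $k_i=j$
for $i\in\La_j$, and put
\[
D_\La=\sum_ik_iQ_i-D,\qquad e_\La=D_\La-\Delta .
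\]
The degree of $D_\La$ is $g-1$. Let $\La^*$ be the reversed partition,
given by $k_i^*=N-1-k_i$. The following facts go back to \cite{BR2}; for
the eigenfunction argument compare \cite[\S1]{Z}.

\begin{prop}\label{periods}
For ordered partitions $\La,\La'$ the following hold.
\begin{enumerate}
\item The class $e_\La$ is unchanged by a cyclic shift of the blocks, and
$e_{\La^*}\equiv-e_\La$.
\item $N(e_\La\pm e_{\La'})\equiv0$. In particular $2Ne_\La\equiv0$.
\item $\theta[e_\La](0)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use (\ref{rel}). Replacing each $k_i$ by $k_i+1$ modulo $N$ adds
$\sum_iQ_i-N\sum_{i\in\La_{N-1}}Q_i\equiv0$ to $D_\La$, and
$D_\La+D_{\La^*}\equiv K_C$. This proves 1. Since $NQ_i\equiv NQ_j$, we
have $N(D_\La-D_{\La'})\equiv0$. Reversing $\La'$ gives the other sign
in 2.

For 3 we must show that no function $\varphi\neq0$ satisfies
$\operatorname{div}\varphi\geq-D_\La$. As $D_\La$ is invariant under the
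covering group, we may take $\varphi$ to be an eigenfunction
$R(z)/s^\alpha$, with $R$ rational and $0\leq\alpha\leq N-1$. At $Q_i$ the
condition is $N\operatorname{ord}_{\la_i}R\geq\alpha-k_i$, and
$\alpha-k_i>-N$. So $R$ is a polynomial, and it vanishes at the $\alpha m$
points $\la_i$ with $k_i<\alpha$. But $\varphi$ vanishes on $D$, so
$\deg R<\alpha m$. Hence $R=0$.
\end{proof}

For an integer $r$ with $|r|<N$ put
\[
\nu(r)=\frac{N(N-1)}2-|r|(N-|r|).
\]
This depends only on $r$ modulo $N$. For a marked curve $C_\la$ we define
\[
P_\La=\prod_{i<j}(\la_i-\la_j)^{\nu(k_i-k_j)},\qquad
H_\La=\frac{\theta[e_\La](0)^{2N}}{(\det A)^N\,P_\La}.
\]
By Proposition \ref{periods}, $H_\La$ is a well defined non-zero number,
unchanged by a cyclic shift of the blocks.

\section{Ratio of theta constants}

In this section the curve and its marking are fixed.

\begin{prop}\label{ratio}
$H_\La^{2N}$ is independent of $\La$.
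\end{prop}

\begin{proof}
Adjacent transpositions generate the symmetric group, so it suffices to
compare $\La$ with a partition $\La'$ obtained by exchanging two elements
$a,b$ of consecutive blocks. After a cyclic shift we may assume that
$k_a=N-1$ and $k_b=0$. Then $D_{\La'}\equiv D_\La+Q_a-Q_b$ by (\ref{rel}).

Put $u(x)=\int_{Q_b}^xv$. Choose a value $d=\kappa\tau+\rho$ of $u(Q_a)$
and a representative $e=\delta\tau+\ep$ of $e_\La$. Then $e'=e+d$
represents $e_{\La'}$. Since $N(e+e')\in\Gamma$,
\[
\Phi(x)=\bigg(\frac{\theta[e](u(x))}{\theta[-e'](u(x))}\bigg)^N
\]
is a meromorphic function on $C$. From $NQ_b\equiv D$ we get
\[
D_{\La^*}+Q_b\equiv\sum_{i\neq a,b}(N-1-k_i)Q_i,\qquad
D_{\La'}+Q_b\equiv\sum_{i\neq a,b}k_iQ_i .
\]
By Riemann's theorem and Proposition \ref{periods}, the right hand sides
are the zero divisors of $\theta[e](u(x))$ and $\theta[-e'](u(x))$
respectively. Both have degree $g$. Hence $\Phi$ is a non-zero constant
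multiple of $\prod_{i\neq a,b}(z-\la_i)^{N-1-2k_i}$.

We evaluate $\Phi$ at $u=0$ and, by (\ref{shift}), at $u=d$:
\[
\Phi(Q_b)=\bigg(\frac{\theta[e](0)}{\theta[e'](0)}\bigg)^N,\qquad
\Phi(Q_a)=\bigg(\zeta\,\frac{\theta[e'](0)}{\theta[e](0)}\bigg)^N,
\]
where $\zeta=\exp(-2\pi i\,\kappa(2\ep+\rho)^t)$. The vectors $N\kappa$
and $N(2\ep+\rho)$ are integral, because $Nd$ and $N(e+e')$ lie in
$\Gamma$. So $\zeta^{N^2}=1$. Dividing the two values gives
\[
\zeta^N\bigg(\frac{\theta[e'](0)}{\theta[e](0)}\bigg)^{2N}
=\prod_{i\neq a,b}\Big(\frac{\la_a-\la_i}{\la_b-\la_i}\Big)^{N-1-2k_i}
=\pm\frac{P_{\La'}}{P_\La}.
\]
The last equality holds because $\nu(k)-\nu(N-1-k)=N-1-2k$ for
$0\leq k\leq N-1$. Thus $H_{\La'}=\pm\zeta^{-N}H_\La$, and the $2N$-th
powers agree.
\end{proof}

\section{Dependence on the branch points}

Carry a marking continuously along paths in $X$. Then $A$ and $\tau$ vary
holomorphically and the class $e_\La$ varies continuously. Its
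characteristics lie in $\frac1{2N}\Z^g$, so they may be kept constant.
Thus $H_\La$ is a holomorphic function without zeros on the universal
cover of $X$. By Lemma \ref{norm} and Proposition \ref{ratio}, its absolute
value depends neither on the marking nor on $\La$. It is therefore a
single valued function on $X$, which we denote by $|H|$.

\begin{lem}\label{sym}
The function $|H|$ is symmetric in $\la_1,\dots,\la_n$, and it is
invariant under $\la\mapsto c\la$ for $c\in\C^*$.
\end{lem}

\begin{proof}
Renumber the $\la_i$, and renumber the elements of the blocks of $\La$ in
the same way. The curve, the basis (\ref{basis}), the divisor $D_\La$ and
$|P_\La|$ stay the same. Since $|H_\La|$ is independent of $\La$, this
proves the symmetry.

The map $(z,s)\mapsto(cz,c^ms)$ is an isomorphism $C_\la\to C_{c\la}$. If
we use it to transport the marking, the theta constant is unchanged and
the periods of $w^{(\alpha)}_\beta$ are multiplied by $c^{\beta-\alpha m}$.
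So $(\det A)^{-N}$ is homogeneous of degree
\[
N\sum_{\alpha=1}^{N-1}\binom{\alpha m}2
=\frac{n^2(N-1)(2N-1)}{12}-\frac{nN(N-1)}4 .
\]
The degree of $P_\La$ is
\[
\binom n2\binom N2-\frac{nm}2\sum_{r=0}^{N-1}r(N-r)
=\frac{n(n-1)N(N-1)}4-\frac{n^2(N^2-1)}{12},
\]
which is the same number.
\end{proof}

Now fix distinct $\la_2,\dots,\la_n$, and let $\la_1$ tend to one of them
or to $\infty$. Accordingly write $\la_1=\la_j+\eta t$ or
$\la_1=1/(\eta t)$, with $\eta>0$ so small that $\la\in X$ for $0<|t|<1$.

\begin{lem}\label{growth}
There is an $M$ such that $|H|=O(|t|^{-M})$ as $t\to0$.
\end{lem}

\begin{proof}
Put $t=\exp(-\xi)$ and carry a marking over the half plane
$\operatorname{Re}\xi>0$. As $|H|$ is single valued, it is enough to
estimate it for $\operatorname{Re}\xi\geq1$,
$|\operatorname{Im}\xi|\leq\pi$.

For $0\neq p\in\R^g$ the function
$y(\xi)=pYp^t=\operatorname{Im}(p\tau p^t)$ is positive and harmonic on
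the half plane. Harnack's inequality on discs of radius $1$ gives
$|\nabla\log y|\leq2$ for $\operatorname{Re}\xi\geq1$. In our region,
therefore,
\[
|\log y(\xi)-\log y(1)|\leq2|\xi-1|\leq2\log(1/|t|)+2\pi .
\]
Hence there is a $c>0$, independent of $p$ and $t$, with
\[
c\,|t|^2|p|^2\leq pYp^t\leq c^{-1}|t|^{-2}|p|^2 .
\]
The upper bound gives $\det Y=O(|t|^{-2g})$, and the lower bound gives
\[
|\theta[e_\La](0)|\leq\sum_{p\in\Z^g+\delta}\exp(-\pi c|t|^2|p|^2)
=O(|t|^{-g}).
\]

Next we bound $G$ from below. On the disc $|z|<1$ we have $|f(z)|\leq B$,
where $B=\prod_i(1+|\la_i|)\geq1$. Let $w=\sum_\alpha R_\alpha(z)dz/s^\alpha$
be a linear combination of the forms (\ref{basis}), and let $d\sigma$ be the
area element of the $z$-plane. The cross terms cancel in the sum over the
$N$ sheets, so
\[
\frac i2\int_Cw\wedge\bar w
=N\sum_\alpha\int_{\C}\frac{|R_\alpha|^2}{|f|^{2\alpha/N}}\,d\sigma
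\geq B^{-2}\sum_\alpha\int_{|z|<1}|R_\alpha|^2\,d\sigma .
\]
This says that $G\geq B^{-2}G_0$, with $G_0$ positive definite and
independent of $\la$. Since $B=O(|t|^{-1})$, equation (\ref{gram}) gives
\[
|\det A|^{-2}=\det Y/\det G=O(|t|^{-4g}).
\]
The remaining factor $1/P_\La$ is a rational function of $t$.
\end{proof}

\section{Thomae formula}

We state the theorem in the notation of \cite{N}. Let $l$ run over the
$N$ numbers $-\frac{N-1}2,-\frac{N-1}2+1,\dots,\frac{N-1}2$, write
$\{x\}$ for the fractional part of $x$, and put
\[
q_l(i)=\frac{1-N}{2N}+\Big\{\frac{l+i+\frac{N-1}2}N\Big\},\qquad
q(i,j)=\sum_lq_l(i)q_l(j),
\]
and $\mu=(N-1)(2N-1)/(6N)$.

\begin{theo}[Bershadsky--Radul, Nakayashiki]\label{main}
Let the marking of $C_\la$ vary continuously with $\la$. For each ordered
partition $\La$ there is a number $C_\La\neq0$, independent of $\la$, such
that
\[
\theta[e_\La](0)^{2N}
=C_\La(\det A)^N\prod_{i<j}(\la_i-\la_j)^{2Nq(k_i,k_j)+N\mu}.
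\]
Moreover $C_\La^{2N}=C_{\La'}^{2N}$ for all $\La,\La'$.
\end{theo}

We first check that the product in the theorem is $P_\La$.

\begin{lem}\label{exponent}
For $0\leq i,j\leq N-1$ we have $2Nq(i,j)+N\mu=\nu(i-j)$.
\end{lem}

\begin{proof}
We may assume $r=j-i\geq0$. As $l$ varies, $q_l(i)$ runs over
$(x-\frac{N-1}2)/N$ for $x=0,\dots,N-1$. Hence
$q(i,i)=q(j,j)=(N^2-1)/(12N)$. The difference $q_l(j)-q_l(i)$ is $r/N$ for
$N-r$ values of $l$ and $(r-N)/N$ for the other $r$ values, so the sum of
its squares is $r(N-r)/N$. Therefore $2Nq(i,j)=(N^2-1)/6-r(N-r)$. Adding
$N\mu$ gives $\nu(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{exponent} and Proposition \ref{ratio}, it remains to show
that $H=H_\La$ is constant. Two branches of $H$ have the same absolute
value, so they differ by a constant factor of modulus one. In particular
$d\log H$ is a single valued holomorphic 1-form on $X$.

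Fix $\la_2,\dots,\la_n$ and take $t$ as in Lemma \ref{growth}. A turn
around $t=0$ multiplies $H$ by $\exp(2\pi i\gamma)$ with $\gamma$ real.
Then $t^{-\gamma}H$ is single valued, and by Lemma \ref{growth} it is
meromorphic at $t=0$. Thus on the sphere of the variable $\la_1$ the form
$d\log H$ has at most simple poles, at $\la_2,\dots,\la_n,\infty$, and its
residues are real. Consequently
\[
\frac{\partial\log H}{\partial\la_1}=\sum_{j=2}^n\frac{a_j}{\la_1-\la_j},
\qquad a_j\in\R .
\]
The residue $a_j$ is a contour integral, so it is holomorphic in
$(\la_2,\dots,\la_n)$. Being real, it is constant.

Now $\partial\log H/\partial\la_i=2\,\partial\log|H|/\partial\la_i$, and
$|H|$ is symmetric by Lemma \ref{sym}. Hence the $a_j$ have a common value
$a$, and
\[
\frac{\partial\log H}{\partial\la_i}=a\sum_{j\neq i}\frac1{\la_i-\la_j}
\qquad\text{for every }i .
\]
By Lemma \ref{sym} again, the holomorphic function $c\mapsto H(c\la)$ has
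constant absolute value near $c=1$, so it is constant. Differentiating at
$c=1$ gives
\[
0=\sum_i\la_i\frac{\partial\log H}{\partial\la_i}=a\binom n2 .
\]
Thus $a=0$ and $H$ is constant.
\end{proof}

\section{Examples}

The exponent of $\la_i-\la_j$ depends only on the cyclic distance $r$
between the blocks containing $i$ and $j$. Its first values are
\[
\begin{array}{c|cccc}
 & N=2 & N=3 & N=4 & N=5\\ \hline
r=0 & 1 & 3 & 6 & 10\\
r=1 & 0 & 1 & 3 & 6\\
r=2 &   &   & 2 & 4
\end{array}
\]
For $N=2$ only differences within a block occur, as in Thomae's original
formula. For $N=4$ and $r=1$, the example in \S9.3 of the arXiv version of
\cite{N} has the exponent $4$. This is a misprint, since the values
$q(0,1)=-1/16$ and $\mu=7/8$ listed there give $3$.

\section{Concluding Remarks}

The proof shows that $|C_\La|$ depends only on $N$ and $m$. Like the proof
in \cite{N}, it does not evaluate the constant; for $N=2$ and $N=3$ see
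\cite{F} and \cite{MT}. The algebraic formula for the Szeg\H{o} kernel and
the vanishing of the gradient of $\theta[e_\La]$ at the origin, which are
intermediate results of \cite{N}, are neither used nor reproved here.

The last step relies on the symmetry among all the branch points, which
leaves one unknown residue to be determined by homogeneity. For the more
general covers of \cite{EG,K,KZ} there would be one residue for each pair
of local monodromies, and further information would be needed.

\begin{thebibliography}{LRZ}

\bibitem[BR1]{BR1} M. Bershadsky and A. Radul, Conformal field theories
with additional $Z_N$ symmetry, Int. J. Mod. Phys. A 2 (1987), 165--178.

\bibitem[BR2]{BR2} M. Bershadsky and A. Radul, Fermionic fields on
$Z_N$-curves, Comm. Math. Phys. 116 (1988), 689--700.

\bibitem[dJ]{dJ} R. de Jong, Explicit Mumford isomorphism for hyperelliptic
curves, arXiv:math/0408382.

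\bibitem[EbF]{EbF} D. G. Ebin and H. M. Farkas, Thomae's formula for $Z_n$
curves, J. Anal. Math. 111 (2010), 289--320.

\bibitem[EiF]{EiF} A. Eisenmann and H. M. Farkas, An elementary proof of
Thomae's formulae, Online J. Anal. Comb. 3 (2008).

\bibitem[EG]{EG} V. Z. Enolski and T. Grava, Thomae type formulae for
singular $Z_N$ curves, Lett. Math. Phys. 76 (2006), 187--214.

\bibitem[Fal]{Fal} G. Faltings, Calculus on arithmetic surfaces, Ann. of
Math. 119 (1984), 387--424.

\bibitem[FK]{FK} H. M. Farkas and I. Kra, {\it Riemann Surfaces}, Springer,
1980.

\bibitem[FZ]{FZ} H. M. Farkas and S. Zemel, {\it Generalizations of
Thomae's Formula for $Z_n$ Curves}, Developments in Mathematics 21,
Springer, 2011.

\bibitem[F]{F} J. D. Fay, {\it Theta Functions on Riemann Surfaces},
Lecture Notes in Math. 352, Springer, 1973.

\bibitem[K]{K} Y. Kopeliovich, Thomae formula for general cyclic covers of
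${\bf CP}^1$, Lett. Math. Phys. 94 (2010), 313--333.

\bibitem[KZ]{KZ} Y. Kopeliovich and S. Zemel, Thomae formula for abelian
covers of ${\bf CP}^1$, arXiv:1612.09104.

\bibitem[LRZ]{LRZ} G. Lachaud, C. Ritzenthaler and A. Zykin, Jacobians
among abelian threefolds: a formula of Klein and a question of Serre,
arXiv:0802.4017.

\bibitem[MT]{MT} K. Matsumoto and T. Terasoma, Degenerations of triple
coverings and Thomae's formula, arXiv:1001.4950.

\bibitem[Nk]{Nk} R. Nakano, The constant in Thomae-type formulas for eight
points on the complex projective line, arXiv:2609.06439.

\bibitem[N]{N} A. Nakayashiki, On the Thomae formula for $Z_N$ curves,
Publ. Res. Inst. Math. Sci. 33 (1997), 987--1015; arXiv:alg-geom/9608016.

\bibitem[S]{S} W. Schmid, Variation of Hodge structure: the singularities
of the period mapping, Invent. Math. 22 (1973), 211--319.

\bibitem[T]{T} J. Thomae, Beitrag zur Bestimmung von
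$\vartheta(0,0,\dots,0)$ durch die Klassenmoduln algebraischer Functionen,
J. Reine Angew. Math. 71 (1870), 201--222.

\bibitem[Z]{Z} S. Zemel, Thomae formulae for general fully ramified $Z_n$
curves, arXiv:1311.4717.

\end{thebibliography}

\end{document}
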